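\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[shortlabels]{enumitem}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\pv}{\textsc{PluralityVeto}\xspace}
\newcommand{\treepv}{\textsc{TreePluralityVeto}\xspace}
\newcommand{\parv}{\textsc{ParallelVeto}\xspace}
\newcommand{\batchv}{\textsc{BatchVeto}\xspace}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\capv}{\mathsf{cap}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\pvec}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\succeq}{\succcurlyeq}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Contribution}

\title{\parv: Optimal Metric Distortion \\ in Polylogarithmically Many Rounds}
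\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In metric voting, $n$ voters rank $m$ candidates by distance, and the goal is to elect a candidate whose total distance to the voters is small. The best factor that can be guaranteed with certainty is 3. The rule \pv of Kizilkaya and Kempe attains it with two queries per voter, but it takes $n$ rounds. The recent \treepv protocol takes fewer rounds, but with polylogarithmic communication per voter, its distortion bound grows to $\Omega(\log s/\log\log s)$, where $s=\min\{n,m\}$.

Our main result is that few rounds need not cost any distortion. We give a protocol, \parv, which asks the same kinds of queries as \pv and finishes in $O(\log^3 n)$ rounds with high probability. It is randomized, but it never errs: \emph{every} candidate that it can return has distortion at most 3. Each voter answers polylogarithmically many queries, and only $O(1)$ on average when $n\ge m\log^6 n$.

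We also study what is possible without randomness. If voters may send arbitrary messages, then for every fixed $\eps>0$, a deterministic protocol achieves distortion $3+\eps$ with $O(\log s)$ rounds and $O(\log m)$ bits per voter. If only the queries of \pv are allowed, then randomness is necessary: for $n=m$, a deterministic protocol with distortion a constant below $2h+3$ needs the product of rounds and queries per voter to be $\Omega(n^{1/h})$. This bound is tight for every fixed $h$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A group that needs to make a decision can ask its members for a lot of information once, or for a little information many times. Both are costly. Few people can rank hundreds of alternatives, and few would sit through the 103 ballots that the Democratic National Convention of 1924 needed to pick its nominee. One would like a procedure that asks little, asks it only a few times, and still makes a good decision.

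The \emph{metric distortion} framework of \citet{abeps} gives a precise meaning to ``good.'' Voters and candidates are points in an unknown metric space, and each voter prefers the candidates who are closer to her.\footnote{As in \cite{kk}, voters are ``she'' and candidates are ``he.''} The distortion of a candidate is the worst-case ratio between his total distance to the voters and that of the best candidate. (See \cref{sec:model} for definitions.) In some elections, every candidate has distortion 3 \cite{abeps}. Building on \cite{mw,kempe-duality}, \citet{ghs} proved that every election has a candidate of distortion at most 3.

\citet{kk} showed that such a candidate can be found with very little communication. In their rule \pv, each voter gives a token to her favorite candidate. The voters then take turns, and each removes a token from her least favorite candidate among those who still have one. The owner of the last token wins. A voter sends only $O(\log m)$ bits. However, each veto depends on all earlier ones, so the rule takes $n$ rounds, a drawback that its authors point out.

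\citet{ccw} recently took up the question of how many rounds are needed. Let $s=\min\{n,m\}$. For each $r\ge 2$, their deterministic protocol \treepv uses $r$ rounds and $O(\log m+s^{1/(r-1)}\log s)$ bits per voter, and has distortion at most $2r-1$. Thus, it guarantees distortion 3 only when voters rank all candidates who have a token, and polylogarithmic communication leads to a bound of $\Omega(\log s/\log\log s)$. To our knowledge, every previous protocol that is certain to achieve constant distortion needs $s^{\Omega(1)}$ rounds or $s^{\Omega(1)}$ bits per voter.

\bigskip

Our main contribution is a protocol, called \parv, which keeps the exact guarantee of \pv while using exponentially fewer rounds.

\bigskip

\parv shows each voter random subsets of the tokens, and asks for her least favorite in each. It gradually raises the probabilities with which tokens are shown, until every token that is not shown always is named by many voters. At that point, a constant fraction of all vetoes can be carried out at once. The coin flips affect the running time and the identity of the winner, but not the guarantee. (The details are in \cref{sec:parallel}.)

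\begin{result}
\parv always returns a candidate of distortion at most 3. With high probability, it takes $O(\log^3 n)$ rounds. It asks $O(n+s\log^6 n)$ queries in expectation, and $O(\log^6 n)$ queries of any one voter.
\end{result}

In particular, when $n\ge m\log^6 n$, the total communication is $O(n\log m)$ bits, as it is for \pv.

It is natural to ask whether the coin flips can be removed. The answer depends on what voters may say. In \cref{sec:batch}, we allow arbitrary messages, as in the model of \citet{ccw}, and replace their distortion bound of $2r-1$ by one that is arbitrarily close to optimal.

\begin{result}
For every fixed $\eps>0$, the deterministic protocol \batchv has distortion at most $3+\eps$, and uses $O(\log s)$ rounds and $O(\log m)$ bits per voter. More generally, for $h\le 1+\log_2 s$, it can be run with $h+O(1)$ rounds and $O(\log m+hs^{1/h})$ bits per voter.
\end{result}

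In \cref{sec:lower}, we return to the queries of \pv, and determine what deterministic protocols can achieve with them.

\begin{result}
Let $n=m$, and fix an integer $h\ge1$ and a number $\alpha\in[2h+1,2h+3)$. A deterministic protocol with $r$ rounds and $q$ queries per voter needs $rq=\Omega(n^{1/h})$ to achieve distortion $\alpha$. This is tight when $n$ is an $h^{\text{th}}$ power.
\end{result}

For $h=1$, this shows that no deterministic protocol with $O(1)$ such queries per voter can save more than a constant factor over the $n$ rounds of \pv, even if distortion 4.99 is acceptable. One case remains unresolved: we do not know whether a deterministic protocol with arbitrary messages can achieve distortion \emph{exactly} 3 with polylogarithmic resources.

\paragraph{Other Related Work}
If the cost only has to be small in expectation, then electing the favorite of a random voter already gives distortion 3 \cite{ap}. With full rankings, the best possible expected distortion lies between $2.1126$ \cite{cr} and $2.1248$ \cite{stable}, and a lottery over two candidates suffices to get below 3 \cite{ss}. Such guarantees allow individual outcomes to be bad. Ours hold for every outcome, and for that requirement, 3 is optimal.

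\citet{kempe-comm} proved lower bounds on the distortion of one-round rules with short messages. \citet{fp} obtain distortion $2+\sqrt5$ from a plurality poll followed by an approval vote, which takes two rounds and $O(m)$ bits per voter.

\citet{peters} observed that \pv is an instance of serial dictatorship in house allocation. Parallel algorithms for Pareto-optimal house allocation are known when all preferences are available as input \cite{zg}. With limited communication, \citet{dno} find approximately maximum bipartite matchings in logarithmically many rounds. \citet{nisan} and \citet{mms} show that randomness is essential for doing so with demand queries, which parallels our third contribution. An approximate matching does not certify distortion 3, and overcoming this is the main difficulty in \cref{sec:parallel}.

We use several known ideas. Adjusting one multiplier per item until demand meets supply is the idea behind ascending auctions and proportional allocation \cite{amz}. The search in \cref{sec:batch} is a distributed form of the method of conditional expectations. The adversary in \cref{sec:lower} pushes heavily queried points away, in the spirit of Chang's lower bound for the metric 1-median problem \cite{chang}, and it ends with a biased metric of \citet{cr}.

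\section{Preliminaries}
\label{sec:model}

An \emph{election} has a set $V$ of $n$ voters, a set $C$ of $m\ge2$ candidates, and a strict ranking $\succ_v$ of $C$ for each voter $v$. We write $c\succeq_v c'$ if $c\succ_v c'$ or $c=c'$, and $\tp(v)$ for the first candidate in $\succ_v$. Throughout, $s=\min\{n,m\}$ and $z^+=\max\{z,0\}$.

\subsection{Metric Distortion}

A (pseudo-)metric $d$ on $V\cup C$ is \emph{consistent} with the election if $c\succ_v c'$ implies $d(v,c)\le d(v,c')$. The \emph{social cost} of $c$ is $\cost(c)=\sum_v d(v,c)$. A candidate $c$ has \emph{distortion} at most $\alpha$ if $\cost(c)\le\alpha\cdot\cost(o)$ for all consistent metrics and all $o\in C$. A protocol has distortion at most $\alpha$ if this holds for every candidate that it can return, in every election.

\subsection{Domination Graphs}

Each voter $u$ contributes one \emph{token}, which is owned by $\tp(u)$. Voters compare tokens by comparing their owners. The \emph{domination graph} $G(c)$ joins a voter $v$ to the token of $u$ whenever $c\succeq_v\tp(u)$. The case $\delta=0$ of the following lemma is due to \cite{mw,kempe-duality,ghs}. The extension is routine; see \cite{ss} for a similar use of nearly perfect matchings.

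\begin{lemma}\label{lem:domination}
If $G(c)$ has a matching of size at least $(1-\delta)n$, where $0\le \delta<1$, then $c$ has distortion at most $3+4\delta/(1-\delta)$.
\end{lemma}

\begin{proof}
Fix a consistent metric and $o\in C$. If $v$ is matched to the token of $u$, then
\[
d(v,c)\le d(v,\tp(u))\le d(v,o)+d(o,u)+d(u,\tp(u))\le d(v,o)+2d(u,o),
\]
and hence $d(o,c)\le 2d(v,o)+2d(u,o)$. Summing the latter over the matching gives $(1-\delta)n\cdot d(o,c)\le4\,\cost(o)$. Each unmatched voter has $d(v,c)\le d(v,o)+d(o,c)$. Therefore, $\cost(c)\le3\,\cost(o)+\delta n\cdot d(o,c)$, and the claim follows.
\end{proof}

\subsection{Protocols}

A \emph{protocol} proceeds in rounds. In each round, voters simultaneously send messages, which may depend on their own rankings and on everything sent in earlier rounds. As in \cite{kk,ccw}, we count only the bits sent by voters. In a \emph{query protocol}, each round consists of a batch of queries of the two types used in \cite{kk}:
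\begin{itemize}[label=--]
\item A \emph{top query} asks a voter $v$ for $\tp(v)$.
\item A \emph{bottom-among query} $(v,A)$ asks $v$ for her lowest-ranked candidate in the set $A\subseteq C$.
\end{itemize}
Each answer has $O(\log m)$ bits. The random choices of a randomized protocol are public.

\section{Optimal Distortion in Few Rounds via \parv}
\label{sec:parallel}

Call a matching of voters to tokens \emph{safe} if each matched voter ranks every unmatched token weakly higher than the one she is matched to. \pv grows a safe matching one edge at a time. \parv grows it in \emph{phases}, each of which matches a constant fraction of the remaining voters. We use the parameters
\[
L=\lceil\ln n\rceil,\qquad R=40L^2,\qquad \gamma=\frac1{4L},\qquad k=704L^3 .
\]

Consider a phase that starts with $N\ge50$ unmatched voters and $N$ unmatched tokens; all other voters and tokens are ignored during the phase. Let $g=\max\{1,\lfloor N/(50m)\rfloor\}$. We split the tokens of each candidate into \emph{bundles} of size $g$, except for at most one smaller bundle per candidate.\footnote{Bundles only serve to save queries when $n\gg m$. On a first reading, one may take $g=1$.} The number $B$ of bundles satisfies $N/g\le B\le N$. Breaking ties between bundles of the same candidate in a fixed public order, each voter has a strict ranking of the bundles.

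Each bundle $b$ has a probability $p_b\in[1/B,1]$. We call it \emph{partial} if $p_b<1$. In a \emph{trial} for a voter $v$, each bundle $b$ is offered independently with probability $p_b$, and $v$ names her lowest offered bundle, if there is any. This takes one bottom-among query. The \emph{demand} for $b$ is
\begin{equation}\label{eq:demand}
\mu_b(\pvec)=\frac1g\sum_v\; p_b\prod_{b':\,b\succ_v b'}(1-p_{b'}) .
\end{equation}
The summand is the probability that $v$ names $b$. Since she names some bundle unless none is offered,
\begin{equation}\label{eq:total}
\sum_b\mu_b(\pvec)=\frac Ng\Big(1-\prod_b(1-p_b)\Big).
\end{equation}

Demands are estimated by polls. Let $k'=\lceil k/g\rceil$. A \emph{poll at rate $\alpha$} schedules $k'$ independent trials for each voter, and carries out each of them independently with probability $\alpha$, all in one round. The estimate $\hat\mu_b$ is the number of times that $b$ is named, divided by $\alpha gk'$. Its expectation is $\mu_b(\pvec)$.

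The aim of a phase is to make the demand for every partial bundle large, while keeping all demands bounded. The difficulty is that raising one probability draws voters away from other bundles. These must then be raised in turn, which could set off a long chain. To damp such chains, we let the \emph{target} for a bundle's demand fall as its probability rises. In step $i\in\{0,\ldots,R\}$, the target is
\[
\theta_b=5-\frac{\ln(Bp_b)}{L}-\frac iR\;\in[3,5].
\]
The last term absorbs the sampling error. The protocol is given as \cref{alg:parallel}.

\begin{algorithm}[ht]
\caption{\parv}
\label{alg:parallel}
\begin{algorithmic}[1]
\State make a top query to each voter, and start with the empty matching $M$
\While{the number $N$ of unmatched voters is at least 50}
  \State form the bundles, and \textbf{initialize} $p_b=1/B$ for each bundle $b$
  \For{$i=0,1,\ldots,R-1$}
    \State take a poll at rate $k/(gk')$
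    \State $\sigma_b=(\theta_b-\hat\mu_b-\gamma)^+/10$ and $p_b\gets\min\{1,(1+\sigma_b)p_b\}$ for each $b$
  \EndFor
  \State take a poll at rate 1
  \State \textbf{let} $H$ join each voter to all tokens of the bundles that she named in this poll
  \If{$H$ has a matching of size in $[N/24,N/2]$ that covers all tokens of partial bundles}\label{line:test}
    \State add this matching to $M$
  \Else
    \State leave the \textbf{while} loop
  \EndIf
\EndWhile
\State one at a time, match each unmatched voter to a lowest unmatched token in her ranking\label{line:finish}
\State \textbf{return} the owner of the token that was matched last
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:parallel}
\parv is a query protocol with the following properties.
\begin{enumerate}[(a)]
\item For every outcome of the random choices, the winner's domination graph has a perfect matching. Thus, the distortion is 3.
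\item The number of rounds is $O(\log^3 n)$, both in expectation and with probability $1-O(n^{-2})$.
\item The expected number of queries is $O(n+s\log^6n)$, and no voter answers more than $O(\log^6n)$.
\end{enumerate}
\end{theorem}

Call a poll \emph{accurate} if $|\hat\mu_b-\mu_b(\pvec)|\le\gamma$ for all $b$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:contract}
As long as all polls of a phase have been accurate, $\mu_b\le5$ for all bundles $b$. If the first $R$ polls are accurate, then after the \textbf{for} loop, $\mu_b\ge2$ for all partial bundles $b$.
\end{lemma}

\begin{proof}
Initially, $\mu_b\le N/(gB)\le1$. Define the \emph{deficit} of $b$ as $\delta_b=(\theta_b-\mu_b)^+$ if $b$ is partial, and $\delta_b=0$ otherwise. Consider one step with an accurate poll, assume that all $\mu_b\le5$, and use primes for the values after the step. Accuracy implies that for every partial bundle,
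\begin{equation}\label{eq:step}
\frac{\delta_b-2\gamma}{10}\le\sigma_b\le\frac{\delta_b}{10}\le\frac12 .
\end{equation}

We split the change of demand as $\mu'_b=\mu_b+\gain_b-\loss_b$, where $\gain_b=\mu_b\cdot(p'_b/p_b-1)$. No probability decreases, so the products in \eqref{eq:demand} do not increase, and $\loss_b\ge0$. For the same reason, the total demand \eqref{eq:total} does not decrease, so
\begin{equation}\label{eq:conserve}
\sum_b\loss_b\le\sum_b\gain_b .
\end{equation}
For a partial bundle, $\gain_b\le5\sigma_b\le\delta_b/2$; for any other bundle, $\gain_b=0=\delta_b$. Thus, $\mu'_b\le\mu_b+\delta_b\le5$, which proves the first claim.

Let $\kappa=1/(20L)$. We show that every bundle satisfies
\begin{equation}\label{eq:contract}
\delta'_b\le(1-\kappa)\delta_b-\gain_b+\loss_b .
\end{equation}
The right-hand side is non-negative because $\gain_b\le\delta_b/2$, so we may assume that $\delta'_b>0$. Then, $b$ is still partial, and $p'_b=(1+\sigma_b)p_b$. By \eqref{eq:step}, its target drops by
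\[
\theta_b-\theta'_b=\frac{\ln(1+\sigma_b)}L+\frac1R\ \ge\ \frac{\sigma_b}{2L}+\frac1R\ \ge\ \kappa\delta_b-2\kappa\gamma+\frac1R\ =\ \kappa\delta_b .
\]
Hence, $\delta'_b=\theta'_b-\mu'_b\le(\theta_b-\mu_b)-\kappa\delta_b-\gain_b+\loss_b$, which gives \eqref{eq:contract}.

Summing \eqref{eq:contract} and using \eqref{eq:conserve}, the total deficit shrinks by a factor $1-\kappa$ in each step. It starts at no more than $5n$, so after $R$ steps, it is at most $5ne^{-2L}\le5/n\le1$. Since all targets are at least 3, each partial bundle then has demand at least 2.
\end{proof}

\begin{lemma}\label{lem:match}
If all $R+1$ polls of a phase are accurate, then the test in line~\ref{line:test} succeeds.
\end{lemma}

\begin{proof}
Each time a voter names a bundle in the last poll, put weight $1/(gk')$ on each edge from her to a token of that bundle. Each voter has total weight at most 1, and each token of a bundle $b$ has total weight $\hat\mu_b$. By \cref{lem:contract}, this is at most 6, and it is at least 1 if $b$ is partial.

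Let $P$ be the set of tokens in partial bundles. Any subset of $P$ carries weight at least its size, and thus has at least that many neighbors. By Hall's Theorem, some matching of $H$ covers $P$. Augmenting paths never uncover a vertex, so some \emph{maximum} matching covers $P$.

Next, we bound the total weight $\sum_b|b|\,\hat\mu_b$ from below. Because $\sum_bp_b\ge1$, \eqref{eq:total} gives $g\sum_b\mu_b\ge(1-1/e)N$. Also, $\sum_b(g-|b|)\le m(g-1)\le N/50$, and $\gamma\le1/16$ since $n\ge50$. Therefore,
\[
\sum_b|b|\,\hat\mu_b\ \ge\ g\sum_b\mu_b-5\sum_b(g-|b|)-\gamma N\ \ge\ \Big(1-\frac1e-\frac1{10}-\frac1{16}\Big)N\ \ge\ \frac N4 .
\]
No vertex has weight above 6, so every vertex cover has size at least $N/24$. By K\H{o}nig's Theorem, so does a maximum matching.

Finally, partial bundles have demand at least 2, so \eqref{eq:total} implies that $|P|\le N/2$. Discarding edges that do not meet $P$, we obtain a matching of size $\max\{|P|,\lceil N/24\rceil\}\le N/2$ that covers $P$.
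\end{proof}

\begin{proof}[Proof of \cref{thm:parallel}]
(a) Suppose that a phase matches $v$ to a token $t$. Any token that is still unmatched after the phase lies in a bundle with $p_b=1$. That bundle was offered in the trial in which $v$ named the bundle of $t$, so she ranks it weakly higher than $t$. Thus, $M$ is always safe, whether or not the polls were accurate. A phase leaves at least one token unmatched, and line~\ref{line:finish} also keeps the matching safe. Consequently, every voter ranks the last token weakly higher than the one she is matched to. The final matching is therefore a perfect matching in the winner's domination graph, and \cref{lem:domination} applies.

(b) Consider a poll, conditioned on all earlier polls being accurate, and let $Z=\alpha gk'\ge k$. The number of times that $b$ is named is a sum of independent indicators, with mean $Z\mu_b\le5Z$ by \cref{lem:contract}. By Bernstein's Inequality,
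\[
\Pr\big[|\hat\mu_b-\mu_b|>\gamma\big]\le2\exp\Big(-\frac{\gamma^2Z^2}{10Z+2\gamma Z/3}\Big)\le2e^{-\gamma^2k/11}=2e^{-4L}\le2n^{-4}.
\]
Each phase that passes the test reduces $N$ by a factor of at least $24/23$, so there are at most $24L$ phases, of $R+1$ rounds each. By a union bound, all polls are accurate with probability $1-O(L^3/n^3)$. In that case, by \cref{lem:match}, line~\ref{line:finish} is reached with fewer than 50 voters. In any case, it takes at most $n$ rounds. Both claims follow.

(c) A voter answers at most $k$ queries in each of $O(L^3)$ polls, and at most two others. Each of the first $R$ polls of a phase has $kN/g$ trials in expectation, and the last has $Nk'\le N+kN/g$. Since $N/g\le100s$, a phase makes $O(N+sL^5)$ queries in expectation. The values of $N$ decrease geometrically, so the total is $O(n+sL^6)$.
\end{proof}

\section{Near-Optimal Distortion without Randomness via \batchv}
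\label{sec:batch}

We now allow arbitrary messages, but no randomness. \batchv has two stages. In the \emph{veto stage}, large batches of voters remove tokens that are close to the bottom of their rankings. The resulting matching need not be safe, but a typical surviving token is ranked below its matched token by only few voters. In the \emph{search stage}, the voters jointly locate such a token.

Each stage relies on a table that is fixed in advance. Both tables exist by standard union bounds, which are given in \cref{sec:tables}. (We do not claim that they can be constructed efficiently; as in \cite{ccw}, local computation is free.)

\begin{lemma}\label{lem:lists}
Let $1\le a\le P$ be integers. Suppose that each of $\lceil a/2\rceil$ players holds a subset of $\{1,\ldots,P\}$ of size at least $a$. There is a deterministic one-round protocol, with $O(\log(2P)\log(2P/a))$ bits per player, that assigns to each player an element of her set, so that all assigned elements are distinct.
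\end{lemma}

\begin{lemma}\label{lem:sampler}
Let $\omega$ be a distribution on at most $s$ candidates, and let $k,Q\ge1$ be integers. There are $Q$ tuples of candidates from the support of $\omega$, each of length $\ell=\lceil k^2\ln(4Q)\rceil$, with the following property. For each set $O$ with $\omega(O)\le2/k$, fewer than $s$ of the tuples have more than $3\ell/k$ entries in $O$.
\end{lemma}

Given $\eps\in(0,1]$ and a depth $h$, let $k=\lceil20/\eps\rceil+5$. If $n<2k^2$, we simply run \pv. Otherwise, let
\[
\beta=\Big\lfloor\frac n{k^2}\Big\rfloor,\qquad g=\max\Big\{1,\Big\lfloor\frac\beta{2m}\Big\rfloor\Big\},\qquad a=\Big\lceil\frac\beta{2g}\Big\rceil,\qquad f=\big\lceil2(sk)^{1/h}\big\rceil .
\]
Fix a public order of the tokens in which the tokens of each candidate are consecutive. Voters use it to break ties between such tokens. A matched voter \emph{objects} to a candidate if she ranks him strictly below her matched token. A tuple of length $\ell$ is \emph{bad} for her if she objects to more than $3\ell/k$ of its entries. The protocol is given as \cref{alg:batch}.

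\begin{algorithm}[ht]
\caption{\batchv}
\label{alg:batch}
\begin{algorithmic}[1]
\State make a top query to each voter
\While{more than $n/k$ tokens are unmatched}
  \State deal the unmatched tokens cyclically, in the public order, into $g$ decks
  \State assign $\lceil a/2\rceil$ unmatched voters to each deck, each voter to at most one deck
  \State by \cref{lem:lists}, match each of them within her deck to one of her $\beta$ lowest unmatched tokens
\EndWhile
\State \textbf{let} $\omega$ be the distribution of the owner of a uniformly random unmatched token
\State place the $Q=f^h$ tuples of \cref{lem:sampler} at the leaves of an $f$-ary tree of depth $h$
\State start at the root, and \textbf{initialize} $z_v=s$ for each matched voter $v$
\While{the current node is not a leaf}
  \State \textbf{let} $\phi_{v,j}$ be the fraction of $v$'s bad tuples under this node that lie under child $j$ (0 if none)
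  \State each matched voter $v$ reports $\lceil f\phi_{v,j}\rceil$ for $j=1,\ldots,f$
  \State move to a child $j$ minimizing $\sum_vz_v\lceil f\phi_{v,j}\rceil$, and set $z_v\gets z_v\lceil f\phi_{v,j}\rceil/f$ for all $v$
\EndWhile
\State each matched voter reports the entries of the current tuple to which she objects
\State \textbf{return} an entry with the fewest objections
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:batch}
For every $\eps\in(0,1]$ and every integer $1\le h\le1+\log_2s$, \batchv has distortion at most $3+\eps$ and takes $h+O(\eps^{-2})$ rounds. Each voter sends $O\big(\eps^{-2}\log(m/\eps)+h\,(s/\eps)^{1/h}\big)$ bits in total.
\end{theorem}

For fixed $\eps$ and $h=1+\lfloor\log_2s\rfloor$, this is $O(\log s)$ rounds and $O(\log m)$ bits per voter.

\begin{proof}
The claim is clear if $n<2k^2$, so assume otherwise. Then, $\beta\ge n/(2k^2)$.

We first check that the veto stage is well defined. A voter's $\beta$ lowest unmatched tokens form at most $m$ runs in the public order of the unmatched tokens. If $g\ge2$, each deck therefore contains at least $\beta/g-m\ge\beta/(2g)$ of them; if $g=1$, the deck contains all of them. Either way, it contains at least $a$. Each deck has at most $P=\lceil n/g\rceil$ tokens. Here, $P/a\le4n/\beta\le8k^2$, and $a\le2m$ because $g\ge\beta/(4m)$. So \cref{lem:lists} applies to all decks in parallel, with messages of $O(\log(km)\log k)$ bits.

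Each iteration matches $g\lceil a/2\rceil\in[\beta/4,\beta]$ voters. Since $\beta\le n/(2k)$, there are always enough unmatched voters, and the stage ends after at most $8k^2$ rounds. The final set $W$ of unmatched tokens satisfies $n/(2k)\le|W|\le n/k$.

If a matched voter objects to the owner of a token in $W$, then that token was among her $\beta$ lowest when she was matched. Hence, the set of candidates to whom she objects has $\omega$-weight at most $\beta/|W|\le2/k$. By \cref{lem:sampler}, fewer than $s$ tuples are bad for her.

In the search stage, it follows by induction that $z_v$ is at least the number of $v$'s bad tuples under the current node. Because $\sum_j\lceil f\phi_{v,j}\rceil\le2f$, each move multiplies $\sum_vz_v$ by at most $2/f$. At the leaf, $\sum_vz_v\le ns(2/f)^h\le n/k$, so the final tuple is bad for at most $n/k$ voters. Every other matched voter objects to at most a $3/k$ fraction of its entries. By averaging, at most $4n/k$ voters object to the winner $c$.

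The edges of the matched voters who do not object to $c$ form a matching in $G(c)$ of size at least $(1-5/k)n$. By \cref{lem:domination}, the distortion is at most $3+20/(k-5)\le3+\eps$.

It remains to count the communication in the search stage. Each of the $h$ reports consists of $f$ non-negative integers with sum at most $2f$, and takes at most $3f$ bits in unary. Since $Q\le3^hsk$, the last message has $\ell=O(k^2\log(sk))$ bits.
\end{proof}

\section{A Tight Lower Bound for Deterministic Query Protocols}
\label{sec:lower}

\parv uses randomness, and \batchv uses richer messages. We now show that one of the two is needed.

\begin{theorem}\label{thm:lower}
Let $h\ge1$ be an integer, $q\ge1$, and $0<\delta\le1/2$. Consider a deterministic query protocol for $n$ voters and $m=n$ candidates that takes at most $r\ge1$ rounds and makes at most $qn$ bottom-among queries. If $n\ge(3rq/\delta)^h/\delta$, then its distortion is at least $(2h+3)\big(1-(h+2)^2\delta\big)$.
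\end{theorem}

In particular, taking $\delta=1/(2(h+2)^2)$ shows that polylogarithmic $r$ and $q$ force distortion $\Omega(\log n/\log\log n)$.

\begin{proof}
Let $K=3rq/\delta$, and $\theta_j=\delta K^{j-h}$ for $1\le j\le h$. We describe an adversary. The voters have distinct top choices, which are revealed for free. We may thus assume that $\tp(v)\notin A$ in each query $(v,A)$.

\medskip\noindent\emph{The rankings.}
Each candidate has a \emph{level} $x(c)\in\{1,\ldots,h+1\}$, which starts at 1 and only increases. For $c\ne\tp(v)$, the adversary also keeps a number $\capv_v(c)$, which starts at $h+1$, and sets $y_v(c)=\min\{x(c),\capv_v(c)\}$. Voter $v$ ranks $\tp(v)$ first, followed by the other candidates in order of non-decreasing $y_v$. Whenever $y_v(c)$ increases, $c$ is moved to the highest position among the candidates with his new value.

The \emph{level of a query} $(v,A)$ is $j=\max_{c\in A}y_v(c)$. The adversary answers according to the current ranking, and then lowers $\capv_v(c)$ to $\min\{\capv_v(c),j\}$ for all $c\in A$. This does not change $y_v$. The answer has value $j$ and never moves again, and no other member of $A$ can later move below it. So the current rankings always agree with all past answers, and the protocol's bounds on rounds and queries apply to this execution.

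\medskip\noindent\emph{Raising levels.}
Consider a round with $Q$ queries. For $1\le j\le h$, a pending query $(v,A)$ \emph{$j$-threatens} $c\in A$ if its current level is at most $j$, and $\capv_v(c)>j$. Note that this implies $x(c)\le j$. Before answering, the adversary repeats the following as long as possible: if more than $\theta_jQ/q$ queries $j$-threaten some $c$, set $x(c)=j+1$.

Each such step lifts all of these queries above level $j$. Hence, for each $j$, there are at most $q/\theta_j$ steps per round. Once no step is possible, answering the queries lowers $\capv_v(c)$ from above $j$ to at most $j$ for at most $\theta_jQ/q$ voters. Summing over all rounds,
\begin{equation}\label{eq:caps}
|\{v:\capv_v(c)\le j\}|\le\theta_jn\qquad\text{for all $c$ and all $j\le h$.}
\end{equation}
When the protocol returns a winner $w$, the adversary sets $x(w)=h+1$. Since $K\ge3$, for all $1\le j\le h$,
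\begin{equation}\label{eq:levels}
|\{c:x(c)\ge j+1\}|\le1+\sum_{i=j}^h\frac{rq}{\theta_i}=1+\frac13\sum_{i=j}^hK^{h-i+1}\le K^{h-j+1}.
\end{equation}
In particular, all but $K^h\le\delta n\le n/2$ candidates are at level 1. One of them, $o$, was the answer to at most $2q$ queries. Set $x(o)=0$. Every voter who never answered $o$ moves him up to second place (unless he is her top choice), which changes none of her answers.

\medskip\noindent\emph{Most voters are nearly sorted.}
Call a voter $v$ \emph{good} if (i) $x(\tp(v))\le1$, (ii) she never answered $o$, (iii) $\capv_v(w)=h+1$, and (iv) $y_v(c)\ge x(c)-1$ for all $c\notin\{\tp(v),o\}$. Each of (i), (ii), and (iii) fails for at most $\delta n$ voters, by \eqref{eq:levels}, by $2q\le K\le\delta n$, and by \eqref{eq:caps}, respectively. If (iv) fails, then $\capv_v(c)\le j$ and $x(c)\ge j+2$ for some $c$ and some $j\le h-1$. By \eqref{eq:caps} and \eqref{eq:levels}, this happens for at most $\theta_jn\cdot K^{h-j}=\delta n$ voters for each $j$. So all but a fraction $\eta\le(h+2)\delta$ of the voters are good.

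For a good voter, $c\succ_vc'$ implies $x(c)\le x(c')+1$. Moreover, $w$ and all candidates below him in her ranking are at level $h+1$.

\medskip\noindent\emph{The metric.}
Let $\rho_v=1$ if $v$ is good, and $\rho_v=h+1$ otherwise. Following \cite{cr}, define
\[
d(v,c)=\rho_v/2+\min\{x(c'):c\succeq_vc'\}.
\]
These distances are consistent with the rankings. They also satisfy $d(v,c)\ge\rho_v/2$ and $|d(v,c)-x(c)|\le\rho_v/2$. Hence, for all $v,v',c,c'$,
\[
d(v,c')+d(v',c')+d(v',c)\ \ge\ \frac{\rho_v}2+\frac{\rho_{v'}}2+x(c)-\frac{\rho_{v'}}2\ \ge\ d(v,c),
\]
so they extend to a metric on $V\cup C$ via shortest paths. Finally, $\cost(w)\ge(1-\eta)(h+3/2)n$, while $\cost(o)=(1+h\eta)n/2$. The ratio is at least $(2h+3)(1-(h+1)\eta)$.
\end{proof}

The matching upper bound is an implementation of the tree of \citet{ccw} with few queries, and the bound on its distortion is theirs.

\begin{theorem}\label{thm:tree}
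If $n=k^h$ for integers $k\ge2$ and $h\ge1$, then there is a deterministic query protocol with distortion at most $2h+1$, at most $2hk+1$ rounds, and at most $2hn$ bottom-among queries.
\end{theorem}

\begin{proof}
Place the voters at the leaves of a $k$-ary tree of height $h$. The winner at a leaf is its voter's top choice. Nodes of equal height $i$ are processed in parallel. At such a node, each of the $k^i$ voters below it contributes a token, owned by the winner of the child that contains her. In each round, $k^{i-1}$ unmatched voters (or all, if fewer remain) name their lowest candidate who has an unmatched token. As many of them as possible are matched to tokens of the candidates they named.

Each round matches everyone who was asked, or exhausts one of at most $k$ candidates. So the node needs at most $2k$ rounds and $2k^i$ queries. Its winner $w$ is any candidate who had a token at the start of the last round.

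Each voter ranks $w$ weakly higher than her matched token. If $v$ is matched to the token of $u$, and $w_u$ is its owner, then $d(v,w)\le d(v,o)+d(o,u)+d(u,w_u)$ for every $o\in C$. Summing over the voters below the node shows, by induction on $i$, that their total distance to $w$ is at most $2i+1$ times their total distance to $o$.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}

We showed that the optimal distortion of 3 can be guaranteed with certainty in polylogarithmically many rounds, using only the queries of \pv. Without randomness, these queries lead to a polynomial tradeoff, which we determined for every constant distortion. With arbitrary messages, distortion $3+\eps$ can be achieved deterministically in logarithmically many rounds.

The main question that we leave open is whether $\eps$ can be removed from \cref{thm:batch}. By \cref{thm:lower}, such a protocol would have to use messages other than answers to queries. The obstacle to derandomizing \parv is that \cref{lem:lists} only handles a number of voters proportional to the size of their sets, while a safe matching may require many voters to choose distinct tokens from small sets.

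We have not tried to optimize the exponents in \cref{thm:parallel}. It would be interesting to know whether $O(\log n)$ rounds suffice, whether the number of rounds can be made polylogarithmic in $m$ alone, and whether $O(1)$ queries per voter are enough even when $n$ is close to $m$.

\appendix

\section{Proofs of \cref{lem:lists,lem:sampler}}
\label{sec:tables}

\begin{proof}[Proof of \cref{lem:lists}]
Let $\ell=\lceil\log_2(12P^3)\rceil$ and $Q=\lceil2P(P/a)^\ell\rceil\le3P(P/a)^\ell$. Give each player $Q$ lists, each consisting of $\ell$ independent uniform elements of $\{1,\ldots,P\}$. We show that with positive probability, both of the following hold.
\begin{enumerate}[(i)]
\item For every player and every set of size at least $a$, one of her lists is contained in the set.
\item For every $j$, any $j$ lists of distinct players together contain at least $j$ distinct elements.
\end{enumerate}
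For a fixed player and set, (i) fails with probability at most $\exp(-Q(a/P)^\ell)\le e^{-2P}$. So it fails somewhere with probability at most $P2^Pe^{-2P}<1/2$.

If (ii) fails, then $j$ lists of distinct players lie in a common set of size $j-1\le a/2$. There are at most $(PQ)^j$ choices of the lists, and at most $P^j$ choices of the set. So for a given $j$, the probability of failure is at most
\[
\Big(P^2Q\Big(\frac a{2P}\Big)^\ell\Big)^j\le\big(3P^32^{-\ell}\big)^j\le4^{-j}.
\]
These bounds sum to at most $1/3$.

Fix lists that satisfy (i) and (ii). Each player announces the index of one of her lists that is contained in her set, using $\lceil\log_2Q\rceil=O(\log(2P)\log(2P/a))$ bits. By (ii) and Hall's Theorem, the announced lists have distinct representatives.
\end{proof}

\begin{proof}[Proof of \cref{lem:sampler}]
Draw all entries independently from $\omega$, and fix a subset $O$ of its support with $\omega(O)\le2/k$. By Hoeffding's Inequality, a tuple has more than $3\ell/k$ entries in $O$ with probability at most $e^{-2\ell/k^2}\le1/(4Q)$. The probability that this happens for $s$ or more tuples is at most $\binom Qs(4Q)^{-s}\le4^{-s}$. A union bound over the at most $2^s$ sets $O$ completes the proof.
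\end{proof}

\end{document}
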